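\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,mdframed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\seq}{\subseteq}
\newcommand{\tl}{t_{\mathrm{LOP}}}
\newcommand{\store}{\mathsf{store}}
\newcommand{\op}[1]{\langle #1\rangle}
\newenvironment{algo}[2]{\begin{mdframed}\noindent\textbf{#1} (\emph{#2}).}{\end{mdframed}}

\begin{document}

\title[Traversing 0/1-polytopes between prescribed vertices]{Traversing 0/1-polytopes between prescribed vertices and with optimal delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merino and M\"utze showed that a Hamilton path on the skeleton of a 0/1-polytope $\conv(X)$, $X\seq\{0,1\}^n$, can be computed with delay $\cO(\tl\log n)$, where $\tl$ is the time for optimizing a linear function with coefficients in $\{-1,0,1\}$ over~$X$ with some coordinates prescribed.
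Fink, Hlad\'ik, Merino, Mi\v{c}ka and M\"utze recently achieved amortized delay~$\cO(\tl)$.
Neither algorithm controls where the path ends.

We strengthen these results in two ways.
First, we compute a Hamilton path between \emph{any two prescribed vertices}, whenever one exists, with amortized delay~$\cO(\tl)$.
After a start-up time of~$\cO(n\,\tl)$, this bound holds for every single step.
In particular, we obtain a Hamilton \emph{cycle} through any given edge.
This turns the 1984 theorem of Naddef and Pulleyblank on the Hamilton-connectedness of 0/1-polytopes into an efficient algorithm.
Second, if only the initial vertex is prescribed, we achieve \emph{worst-case} delay~$\cO(\tl)$ with no start-up phase and in linear space, using five optimization calls per vertex.
We also prove that a constant number of calls is impossible in the worst case for the genlex orderings that both earlier algorithms produce.
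\end{abstract}

\maketitle

\section{Introduction}

Many classes of combinatorial objects, such as the spanning trees or the perfect matchings of a graph, are naturally encoded by a set~$X\seq\{0,1\}^n$ of indicator vectors.
This set is given implicitly and is usually exponentially large.
\emph{Optimization} asks for one best element of~$X$, and \emph{generation} asks for a list of all elements.
The two tasks meet in the 0/1-polytope~$\conv(X)$.
Its \emph{skeleton}, the graph of its vertices and edges, joins objects that differ by a local change, such as an edge exchange or an alternating cycle.
A Hamilton path on the skeleton is therefore a \emph{Gray code} for~$X$, and a Hamilton cycle is a \emph{cyclic} Gray code; see~\cite{Mut23}.

The \emph{delay} of a generation algorithm is the longest time it spends before the first visit, between two consecutive visits, or after the last visit.
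Its \emph{amortized delay} is the total running time divided by~$|X|$.
Merino and M\"utze~\cite{MM24} reduced the computation of a Hamilton path to the following problem, called \emph{linear optimization with prescription}.

\begin{quote}
\fbox{LOP}\quad For $w\in\{-1,0,1\}^n$ and disjoint sets $P_0,P_1\seq[n]$, find a minimizer of $w\cdot x$ among the $x\in X$ that are~0 on~$P_0$ and~1 on~$P_1$, or report that there is no such~$x$.
\end{quote}

We call an instance of this problem a \emph{query}.
Throughout, we assume that a query can be answered in time~$\tl=\Omega(n)$, with ties broken arbitrarily.
Our space bounds do not include the space used for answering a query.

The main theorem of~\cite[Theorem~22]{MM24} gives a Hamilton path from any initial vertex with delay $\cO(\tl\log n)$.
Fink, Hlad\'ik, Merino, Mi\v{c}ka and M\"utze~\cite[Theorem~4]{FHMMM26} compute the same path with amortized delay~$\cO(\tl)$.
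In both cases the last vertex cannot be chosen, and in general the path does not close to a cycle.
This is one of the two shortcomings of the method listed in~\cite[Section~1.4]{MM24}.

\subsection{Our contribution}

Our first result removes the logarithmic factor in the worst case.

\begin{theorem}
\label{thm:path}
For every $X\seq\{0,1\}^n$ and every $s\in X$, Algorithm~\textup{W} computes a Hamilton path on the skeleton of~$\conv(X)$ starting at~$s$ with delay~$\cO(\tl)$ and space~$\cO(n)$.
It makes one query before the first visit and five queries between any two consecutive visits.
\end{theorem}

Our second and main result allows prescribing both ends of the path.

\begin{theorem}
\label{thm:ends}
There is an algorithm that, for every $X\seq\{0,1\}^n$ and any two distinct $s,t\in X$, computes a Hamilton path on the skeleton of~$\conv(X)$ starting at~$s$ with the following properties.
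\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item The path ends at~$t$, unless the skeleton is a hypercube in which $s$ and~$t$ have even distance.
In that case no Hamilton path from~$s$ to~$t$ exists.
\item The first vertex is visited after time $\cO(\min\{n,|X|\}\,\tl)$, and from then on the delay is~$\cO(\tl)$.
In particular, the amortized delay is~$\cO(\tl)$.
The space is~$\cO(n^2)$.
\end{enumerate}
\end{theorem}

Taking for~$t$ a neighbor of~$s$, which can be found with two queries, gives cyclic Gray codes.

\begin{corollary}
\label{cor:cycle}
If $|X|\geq 3$, then a Hamilton cycle through any given edge of the skeleton of~$\conv(X)$ can be computed within the bounds of Theorem~\ref{thm:ends}~\textup{(ii)}.
\end{corollary}

\begin{table}[h]
\caption{Traversal of an arbitrary 0/1-polytope. The last three columns count queries.}
\label{tab:results}
\small
\begin{tabular}{lllll}
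\toprule
 & Output & Before first visit & Between visits & Amortized \\
\midrule
\cite{MM24} & path from $s$ & $\cO(\log n)$ & $\cO(\log n)$ & $\cO(\log n)$ \\
\cite{FHMMM26} & path from $s$ & $\cO(n)$ & $\cO(n)$ & 4 \\
Theorem~\ref{thm:path} & path from $s$ & 1 & 5 & 5 \\
Theorem~\ref{thm:ends} & path from $s$ to $t$, or cycle & $\cO(n)$ & $\cO(1)$ & $\cO(1)$ \\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:results} compares these results with the earlier ones.
A constant number of queries per vertex is optimal.
Indeed, every vertex not given as input must be returned by some query, since otherwise it could be deleted from~$X$ without invalidating any answer.

Fink et al.\ point out that buffering turns their amortized bound into a worst-case bound, at an extra cost in time and memory.
This does not give Theorem~\ref{thm:path}.
Their listing, like that of~\cite{MM24}, is \emph{genlex}, meaning that strings with a common suffix appear consecutively.
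We show in Theorem~\ref{thm:genlex} that already the second vertex of a genlex listing may require $\Omega(\log n)$ queries.

Our algorithms also have drawbacks.
Their listings are not genlex, and they may use edges that the minimum-distance rule of~\cite{MM24} avoids.
Moreover, Theorem~\ref{thm:ends} needs a start-up phase and quadratic space.

\subsection{The basic ideas}

The earlier algorithms finish a face before they leave it, so they must search for the innermost unfinished face.
Algorithm~W skips this search.
It moves to the apex of a pyramid in a projection of the polytope, even if the base of this pyramid has unvisited vertices.
The apex is adjacent to the entire base, so the algorithm can return to these vertices afterwards.

For Theorem~\ref{thm:ends} we split~$X$ along a coordinate that separates~$s$ from~$t$, choose an edge between the two halves, and recurse.
The difficulty is parity.
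A half may be a hypercube, and recognizing this takes exponentially many queries (Remark~\ref{rem:decide}).
We therefore only create subproblems whose ends are adjacent, or that come with three vertices proving that the face is not a hypercube.
The heart of the proof is that a constant number of queries suffices to pass such a guarantee on to both halves.

\subsection{Related work}

Naddef and Pulleyblank~\cite{NP81,NP84} proved that the skeleton of a 0/1-polytope is a hypercube or Hamilton-connected.
The existence of the paths in Theorem~\ref{thm:ends} is thus their result, and the scheme of splitting along a coordinate is theirs as well.
As noted in~\cite[Section~1.7]{MM24}, their induction does not yield an efficient algorithm.
Our proof does not use their theorem.
Joining two halves by a 4-cycle is a classical technique for matroid bases~\cite{HH72}.

From~\cite{MM24} we take the queries for closest and farthest vertices, the stack of coordinate intervals, and the treatment of cost-optimal solutions.
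Splitting an interval at whichever position a query happens to reveal is the idea of~\cite{FHMMM26}.
Evening out the delay with a queue is standard; see~\cite{CS21}.
For special polytopes, Hamilton paths can be computed faster without optimization, for example for spanning trees in the amortized sense~\cite{Smi97}, and for independent sets, matchings, antichains and ideals~\cite{CHMV26}.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} provides two adjacency criteria.
In Section~\ref{sec:path} we prove Theorem~\ref{thm:path} and the lower bound for genlex listings.
Section~\ref{sec:cycle} develops the splitting procedure, which already gives Hamilton cycles, and Section~\ref{sec:ends} completes the proof of Theorem~\ref{thm:ends}.
Applications and open questions follow in Sections~\ref{sec:appl} and~\ref{sec:open}.

\section{Preliminaries}
\label{sec:prelim}

For $I\seq[n]:=\{1,\ldots,n\}$ let $x_I$ be the restriction of~$x$ to~$I$, and let $X_I:=\{x_I\mid x\in X\}$.
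Let $D(x,y)$ be the set of coordinates in which~$x$ and~$y$ differ, let $d_I(x,y)$ be the number of such coordinates in~$I$, and put $d:=d_{[n]}$.
The word `closest' refers to~$d$.
We write $x\sim y$ if~$x$ and~$y$ are adjacent on the skeleton.
Complementing a coordinate in all elements of~$X$ affects neither the skeleton nor the cost of a query.
Hence we may assume that any one given vertex is~$0$.

A \emph{face} of~$X$ is the set of maximizers of a linear function on~$X$.
A face of a face is a face, and distinct $x,y$ are adjacent if and only if $\{x,y\}$ is a face.
A \emph{cell} is a nonempty subset of~$X$ defined by prescribing some coordinates, and it is stored as this prescription.
Every cell is a face.
The \emph{box}~$[x,y]$ of $x,y\in X$ is the cell of all $z\in X$ that agree with~$x$ outside of~$D(x,y)$.
It is contained in every cell that contains~$x$ and~$y$.

On bitstrings, $d_I(p,\cdot)$ is an affine function with coefficients in~$\{-1,0,1\}$, so one query minimizes or maximizes it over a cell.
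In particular, given one element of a cell, one query finds a second element or shows that there is none.
One query also tests whether a given bitstring belongs to~$X$.

For $x,y\in X$ and $j\in D(x,y)$, we write $x\to_j y$ if $y$ is the only element of~$[x,y]$ whose $j$th bit differs from~$x_j$.
The first criterion is a form of~\cite[Proposition~2.3]{NP81}.

\begin{lemma}
\label{lem:apex}
If $x\to_j y$, then $y$ is adjacent to all other elements of~$[x,y]$.
Moreover, if $F$ is a cell containing~$x$, and $y$ is closest to~$x$ in $\{z\in F\mid z_j\neq x_j\}$, then $x\to_j y$.
\end{lemma}

\begin{proof}
All elements of the face~$[x,y]$ except~$y$ lie in the hyperplane $z_j=x_j$, so its convex hull is a pyramid with apex~$y$.
For the second part, all elements of $[x,y]$ other than~$y$ lie in~$F$ and are closer to~$x$ than~$y$ is.
\end{proof}

Consequently, in a cell with at least two elements, two queries find a neighbor of a given element.

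We call nonempty sets $U,V\seq X$ \emph{linked} if $U\cup V$ is a face and some coordinate is~0 on one of the two sets and~1 on the other.
For example, the two halves of a cell with respect to a nonconstant coordinate are linked.

\begin{lemma}
\label{lem:linked}
Let $U$ and $V$ be linked.
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item For every affine function~$f$, the sets of maximizers of~$f$ on~$U$ and on~$V$ are linked.
\item Let $u\in U$ and $Z\seq[n]$ be such that no other element of~$U$ agrees with~$u$ on~$Z$.
If $v$ minimizes $d_Z(u,\cdot)$ on~$V$, then $u\sim v$.
In particular, every $u\in U$ is adjacent to the elements of~$V$ closest to it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i$ be a coordinate that separates~$U$ from~$V$.
Adding a multiple of~$x_i$ to~$f$ changes neither set of maximizers, and a suitable multiple makes the two maxima equal.
Hence the union of the two sets is a face of~$U\cup V$, which proves~(i).
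For~(ii), apply~(i) with $f=-d_Z(u,\cdot)$.
This gives linked sets $\{u\}$ and~$V'$ with $v\in V'$.
A second application with $f=-d(v,\cdot)$ shows that $\{u,v\}$ is a face.
\end{proof}

\section{Hamilton paths with worst-case delay}
\label{sec:path}

In this section we present Algorithm~W, and we show that it has to depart from genlex order.

\subsection{The algorithm}

A \emph{region} is a triple $R=(P,I,p)$, where $P,I\seq[n]$ are disjoint and $p\in X_{P\cup I}$.
It represents the set
\[ X(R):=\{x\in X\mid x_P=p_P\text{ and }x_I\neq p_I\}. \]
The algorithm keeps the unvisited vertices as a stack~$S$ of regions.
The function $\store(P,I,p)$ makes one query to maximize $d_I(p,x)$ over all $x\in X$ with $x_P=p_P$.
If the maximum is~0, then $X(R)=\emptyset$ and nothing happens.
Otherwise the function pushes~$R$ onto~$S$, together with a coordinate $j\in I$ in which the maximizer differs from~$p$.

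\begin{algo}{Algorithm W}{Traversal via apexes}
The input is an initial vertex $s\in X$.
\begin{enumerate}[label=\textbf{W\arabic*.},leftmargin=11mm,noitemsep]
\item{} [Initialize] Set $x\gets s$ and call $\store(\emptyset,[n],x)$.
\item{} [Visit] Visit $x$.
\item{} [Next region] Stop if $S$ is empty.
Otherwise pop $(P,I,p)$ and~$j$, and set $J\gets P\cup I$.
\item{} [Apex] Find $y\in X$ minimizing $d_I(p,y)$ subject to $y_P=p_P$ and $y_j\neq p_j$.
Set $D\gets\{i\in I\mid y_i\neq p_i\}$ and $D'\gets D\setminus\{j\}$.
\item{} [Move] Replace $x$ by a vertex closest to~$x$ in $G:=\{z\in X\mid z_J=y_J\}$.
\item{} [Update $S$] Call $\store$ on the regions
\[ R_3:=(P,I\setminus D,p_{J\setminus D}),\quad R_2:=(J\setminus D',D',p),\quad R_1:=(J,[n]\setminus J,x) \]
in this order, and go to W2.
\end{enumerate}
\end{algo}

For example, let $X=\{000,100,110,111\}$ and $s=000$, and let $\store$ always choose the largest possible~$j$.
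The output is $000,111,110,100$, so the algorithm leaves the face $x_3=0$ and later returns to it.

We say that $x\in X$ \emph{sees} the region $R=(P,I,p)$ if, for $J=P\cup I$, either $x_J=p$, or $x_J$ is adjacent to~$z_J$ on the skeleton of~$\conv(X_J)$ for every $z\in X(R)$.

\begin{lemma}
\label{lem:region}
Suppose that $R$ is popped in step~\textup{W3} and that the current vertex~$x$ sees~$R$.
Then the next $|X(R)|$ visited vertices are the elements of~$X(R)$, and they form a path starting at a neighbor of~$x$.
After these visits, the stack is the same as immediately after popping~$R$.
\end{lemma}

\begin{proof}
We use induction on~$|X(R)|$.
The choice of~$j$ makes step~W4 feasible.
By Lemma~\ref{lem:apex}, applied to the set~$X_J$, we have $p\to_j y_J$.
Hence $y_J$ is adjacent to all other elements of the box~$[p,y_J]$ of~$X_J$, including~$p$.
Since $x$ sees~$R$ and $y\in X(R)$, it follows that $x_J$ and~$y_J$ are adjacent.
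A linear function that defines this edge of~$\conv(X_J)$ shows that $\{z\in X\mid z_J=x_J\}$ and~$G$ are linked.
By Lemma~\ref{lem:linked}~(ii), the vertex~$x'$ computed in step~W5 is a neighbor of~$x$.

Next we claim that $X(R)$ is the disjoint union of $\{x'\}$, $X(R_1)$, $X(R_2)$ and~$X(R_3)$.
The elements of~$X(R)$ that differ from~$p$ on~$I\setminus D$ form the set~$X(R_3)$.
Every other $z\in X(R)$ satisfies $z_J\in[p,y_J]$.
Those with $z_j=p_j$ form the set~$X(R_2)$.
Those with $z_j\neq p_j$ form the set~$G$, because $p\to_j y_J$.
Finally, $X(R_1)=G\setminus\{x'\}$.
This proves the claim.

After visiting~$x'$, the algorithm treats the nonempty ones among $R_1,R_2,R_3$ in this order.
We may apply induction to each of them in turn, because the current vertex sees the region at the moment it is popped:
\begin{itemize}[noitemsep]
\item For $R_1$, the current vertex is~$x'$, which is the third entry of~$R_1$.
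\item For $R_2$, the current vertex lies in~$G$, so its restriction to~$J$ is~$y_J$.
Every $z\in X(R_2)$ has $z_J\in[p,y_J]\setminus\{y_J\}$, so $z_J$ is adjacent to~$y_J$.
\item For $R_3$, the current vertex lies in $G\cup X(R_2)$, so it agrees with~$p$ on~$J\setminus D$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
The vertex~$s$ sees the region $(\emptyset,[n],s)$, which represents~$X\setminus\{s\}$.
Correctness thus follows from Lemma~\ref{lem:region}.
Steps~W1, W4 and~W5 make one query each, and step~W6 makes three.

It remains to store the stack in space~$\cO(n)$.
We maintain an ordering of~$[n]$ in which, for every region on the stack, the sets $[n]\setminus(P\cup I)$, $I$ and~$P$ form three intervals from left to right.
Moreover, the intervals~$I$ are pairwise disjoint, and they move to the right as we go down the stack.
To preserve this in step~W6, we rearrange the interval~$I$ of the popped region as $D',\,j,\,I\setminus D$.
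This happens to the left of the intervals~$I$ of all remaining regions, so those regions are unaffected.
As the intervals~$I$ are nonempty, the stack holds at most~$n$ regions.

The string~$p$ need not be stored.
By the proof of Lemma~\ref{lem:region}, when the initial region or a region created as~$R_1$ or~$R_3$ is popped, its string is a restriction of the current vertex.
For a region created as~$R_2$, the same holds after complementing the bits in its interval~$I$ and at the next position to the right.
Each region thus takes constant space, and the work per iteration outside of queries is~$\cO(n)$.
\end{proof}

\subsection{A lower bound for genlex order}

The next result shows that the factor~$\log n$ in~\cite[Theorem~22]{MM24} is tight for the orderings considered there.

\begin{theorem}
\label{thm:genlex}
Consider a deterministic algorithm that accesses $X\seq\{0,1\}^n$ only through queries and lists~$X$ in genlex order from a given initial vertex.
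For some~$X$ and some valid answers, it makes at least $\log_4 n$ queries before visiting the second vertex.
\end{theorem}

\begin{proof}
Let $e_1,\ldots,e_n$ be the unit vectors.
For $k\in[n]$ consider $X=\{0,e_k,\ldots,e_n\}$ with initial vertex~$0$.
Only $0$ and~$e_k$ end with $n-k$ zeros, so the second vertex must be~$e_k$.

We answer each query by the optimal~$e_j$ with largest~$j$, if some unit vector is optimal.
Then $j$ is the largest index in~$[n]$ of weight~$w_j$ whose unit vector satisfies the prescription.
For a fixed query, this leaves at most three possibilities as~$k$ varies.
If no unit vector is optimal, then the answer is~$0$ if $P_1=\emptyset$ and `infeasible' otherwise.
So each query has at most four possible answers, and the answers have to distinguish $n$ values of~$k$.
\end{proof}

\section{Witnesses and Hamilton cycles}
\label{sec:cycle}

In this section we introduce a class of subproblems with two prescribed ends, and we show that a constant number of queries splits each of them into two subproblems of the same class.

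\subsection{Witnesses and tasks}

For bitstrings $a,b,c$ let $\op{a,b,c}$ be the bitstring that agrees with~$a$ on~$D(a,b)$ and with~$c$ elsewhere.
This is the ternary discriminator of universal algebra~\cite{BS81}, applied to each coordinate.
It commutes with complementing coordinates, and it preserves every bit on which $a,b,c$ agree.
So if $a,b,c$ lie in a cell~$F$ and $\op{a,b,c}\in X$, then $\op{a,b,c}\in F$.

A \emph{witness} in a cell~$F$ is a triple $(a,b,c)$ of elements of~$F$ with $\op{a,b,c}\notin X$.
The three elements of a witness are distinct, since otherwise $\op{a,b,c}\in\{a,c\}$.

\begin{lemma}
\label{lem:edge-witness}
If $s\sim t$ and $y\in[s,t]\setminus\{s,t\}$, then $(s,y,t)$ is a witness.
\end{lemma}

\begin{proof}
We have $\op{s,y,t}=s+t-y$.
If this point were in~$X$, then every linear function maximized on~$X$ by~$s$ and~$t$ would also be maximized by~$y$.
This contradicts $s\sim t$.
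\end{proof}

A \emph{task} is a triple $(F,s,t)$, consisting of a cell~$F$ and vertices $s,t\in F$, of one of three types:
\begin{enumerate}[label=(t\arabic*),noitemsep]
\item $F=\{s\}=\{t\}$;
\item $s\sim t$;
\item $s\neq t$, and a witness in~$F$ is stored with the triple.
\end{enumerate}
This definition is symmetric in~$s$ and~$t$.
For a coordinate $i\in D(s,t)$ we write
\[ F_0:=\{x\in F\mid x_i=s_i\}\quad\text{and}\quad F_1:=\{x\in F\mid x_i=t_i\}. \]
These two cells are linked.
A \emph{split} of the task along~$i$ is a pair of tasks $(F_0,s,u)$ and $(F_1,v,t)$ with $u\sim v$.

\subsection{Splitting a task}

We first treat two situations in which a suitable coordinate is known.

\begin{lemma}
\label{lem:split-apex}
Given a task $(F,s,t)$ and a coordinate~$i$ with $s\to_i t$, a split along~$i$ can be computed in time~$\cO(\tl)$.
\end{lemma}

\begin{proof}
If $F_0=\{s\}$, then $s$ is adjacent to all of~$F_1$ by Lemma~\ref{lem:apex}.
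We take $u:=s$, and we let $v$ be a neighbor of~$t$ in~$F_1$, or $v:=t$ if $F_1=\{t\}$.
The case $F_1=\{t\}$ is handled in the same way.

Now let $|F_0|,|F_1|\geq 2$.
We construct $u\in F_0$ and $v\in F_1$ with $s\sim u\sim v\sim t$, which gives two tasks of type~(t2).
Assume that $s=0$, and let $K:=[n]\setminus D(s,t)$.
Since $s\to_i t$,
\begin{equation}
\label{eq:unique}
t\text{ is the only element of }F_1\text{ that vanishes on }K.
\end{equation}

\emph{Step 1.}
We find coordinates $j\in K$ and~$k$, and a cell $C\seq F_1$ containing~$t$, such that
\[ U:=\{x\in F_0\mid x_k=1\}\quad\text{and}\quad V:=\{x\in C\mid x_j=1\} \]
are linked.
By~\eqref{eq:unique}, any element of $F_1\setminus\{t\}$ gives a coordinate $j\in K$ that is nonconstant on~$F_1$.
Any element of $F_0\setminus\{s\}$ gives a coordinate~$k$ that is nonconstant on~$F_0$.

Suppose that one of~$j,k$ lies in~$K$ and is nonconstant on both~$F_0$ and~$F_1$.
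Then we use it as both~$j$ and~$k$, take $C:=F_1$, and apply Lemma~\ref{lem:linked}~(i) with $f=x_j$.

Otherwise $x_j=0$ on~$F_0$, and moreover $t_k=1$ or $x_k$ is constant on~$F_1$.
We apply Lemma~\ref{lem:linked}~(i) with $f=2x_j+x_k$, whose maximizers on~$F_0$ form the set~$U$.
If $t_k=1$ and some $x\in F_1$ has $x_j=x_k=1$, we take $C:=\{x\in F_1\mid x_k=1\}$.
If not, then $x_k$ is constant on $\{x\in F_1\mid x_j=1\}$, and we take $C:=F_1$.
In both cases the maximizers of~$f$ on~$F_1$ form the set~$V$.

\emph{Step 2.}
With one query we minimize the number of 1s in~$K$ over the cell~$V$.
With a second query we fix the resulting bits on~$K$ and minimize the total number of 1s over~$V$.
Call the result~$v$.
The sets $C\setminus V$ and~$V$ are linked, and $t\in C\setminus V$.
Hence $t\sim v$, by~\eqref{eq:unique} and Lemma~\ref{lem:linked}~(ii) applied with the coordinate set~$K$.
By construction, no other $x\in V$ satisfies $x\leq v$ coordinatewise.
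In other words, $v$ is the only element of~$V$ that vanishes on $Z:=\{h\in[n]\mid v_h=0\}$.

In the same way we choose $u\in U$, by minimizing the number of 1s in~$Z$, fixing these bits, and minimizing the total number of 1s.
Lemma~\ref{lem:linked}~(ii), applied to~$V$ and~$U$ with the set~$Z$, gives $v\sim u$.
No other $x\in U$ satisfies $x\leq u$, and $[s,u]\seq F_0$.
Therefore $s\to_k u$, and so $s\sim u$.
\end{proof}

\begin{lemma}
\label{lem:split-witness}
Given a task $(F,s,t)$, a coordinate $i\in D(s,t)$, and a witness in~$F_0$ or~$F_1$, a split along~$i$ can be computed in time~$\cO(\tl)$.
\end{lemma}

\begin{proof}
By symmetry we may assume that the witness is in~$F_1$, and we also assume that $s=0$.
Then $(F_1,v,t)$ is a task of type~(t3) for every $v\in F_1\setminus\{t\}$.
The witness provides two distinct elements $z,z'\in F_1\setminus\{t\}$.
If $F_0=\{s\}$, we take $u:=s$ and $v:=z$.

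Now let $|F_0|\geq 2$.
It suffices to find a linear function~$f$ and a neighbor $u\in F_0$ of~$s$ such that $u$ maximizes~$f$ on~$F_0$, and the maximizers of~$f$ on~$F_1$ form a cell~$V$ that avoids~$t$.
Indeed, by Lemma~\ref{lem:linked}, a vertex $v\in V$ closest to~$u$ then satisfies $u\sim v$.
We first choose a coordinate~$k$ and a candidate for~$f$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $z$ or~$z'$ has a~1 in a coordinate~$k$ with $t_k=0$, let $f:=x_k$.
\item Otherwise $z,z'\leq t$.
After possibly swapping~$z$ and~$z'$, there is a coordinate~$k$ with $z_k=1$ and $z'_k=0$.
There is also a coordinate~$h$ with $z_h=0$ and $t_h=1$.
Let $f:=x_k-x_h$.
\end{enumerate}
In both cases $x_k$ is nonconstant on~$F_1$, the maximum of~$f$ on~$F_1$ is~1, the maximizers form a cell, and $f(t)=0$.

If $x_k$ is constant on~$F_0$, we replace~$f$ by $\pm x_k$, with the sign chosen so that $V=\{x\in F_1\mid x_k\neq t_k\}$.
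Then any neighbor~$u$ of~$s$ in~$F_0$ will do.

Suppose that $x_k$ is nonconstant on~$F_0$.
If we are in case~(b) and $f$ attains the value~1 on~$F_0$, let $C:=\{x\in F_0\mid x_h=0\}$, and otherwise let $C:=F_0$.
The cell~$C$ contains~$s$.
Let $u$ be closest to~$s$ in $\{x\in C\mid x_k=1\}$, so $u\sim s$ by Lemma~\ref{lem:apex}.
If $f$ attains the value~1 on~$F_0$, then $f(u)=1$.
If it does not, then $f\leq 0$ on~$F_0$, whereas $u_k=1$ implies $f(u)\geq 0$.
So $u$ maximizes~$f$ on~$F_0$, as required.
\end{proof}

A given witness may be cut apart by every coordinate that separates~$s$ from~$t$.
The next lemma replaces it by one that is not.

\begin{lemma}
\label{lem:move}
Let $F$ be a cell and $s,t\in F$.
Given a witness in~$F$ and two distinct vertices $y,z\in[s,t]\setminus\{s,t\}$, we can compute in time~$\cO(\tl)$ a witness in~$F$ whose three elements agree in some coordinate of~$D(s,t)$.
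\end{lemma}

\begin{proof}
We identify bitstrings with subsets of~$[n]$ and assume that $s=\emptyset$, so $t=D:=D(s,t)$.
Call a triple \emph{flat} if its elements agree in some coordinate of~$D$.
We apply the operation $\op{\cdot,\cdot,\cdot}$ to a bounded number of flat triples of sets that are already known to lie in~$F$, and we test each result with one query.
The first result that is not in~$X$ gives the desired witness.
It is therefore enough to derive a contradiction from the assumption that all results lie in~$X$, and hence in~$F$.
We use the identities
\begin{equation}
\label{eq:rules}
\op{r,\,r\cup A,\,x}=x\setminus A\quad\text{and}\quad\op{r\cup A,\,r,\,x}=x\cup A\qquad\text{for }r\cap A=\emptyset.
\end{equation}

We first obtain a partition of~$D$ into two nonempty sets $A,B\in F$.
If $z=D\setminus y$, we take $y$ and~$z$.
Otherwise $y$ and~$z$ agree in a coordinate of~$D$.
Exchanging the roles of~$s$ and~$t$ complements the coordinates in~$D$, so we may assume that $y\cup z\neq D$.
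We may also assume that $z\not\seq y$.
The flat triples $(\emptyset,y,z)$ and $(y,\emptyset,z)$ yield $A:=z\setminus y\neq\emptyset$ and $y\cup A$.
The triple $(y,y\cup A,D)$ is flat, because all its elements contain $y\neq\emptyset$.
It yields $B:=D\setminus A\supseteq y$.

Now let $x\in F$.
Choose $r\in\{\emptyset,B\}$ so that it agrees with~$x$ in some coordinate of~$B$.
Then $r$ and $r\cup A$ lie in~$F$, and both triples in~\eqref{eq:rules} are flat.
So from~$x$ we obtain each of $x\setminus A$ and $x\cup A$ in one step.
The same holds with~$B$ in place of~$A$.

Let $(a,b,c)$ be the given witness and $m:=\op{a,b,c}$.
We obtain $a\setminus A$, $b\setminus A$ and $c\setminus A$.
These sets form a flat triple, which yields~$m\setminus A$.
Likewise we obtain~$m\setminus B$.
If $D\seq m$, then one more step yields $(m\setminus A)\cup A=m$.
Otherwise the triple $(m\setminus A,\emptyset,m\setminus B)$ is flat, and it yields $(m\setminus A)\cup(m\setminus B)=m$.
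Both cases contradict $m\notin X$.
\end{proof}

Together, the last three lemmas cover all tasks.

\begin{lemma}
\label{lem:split}
Every task $(F,s,t)$ with $s\neq t$ has a split, which can be computed in time~$\cO(\tl)$.
\end{lemma}

\begin{proof}
We first find four elements of~$[s,t]$, or all of them if there are fewer.
For this we maintain a partition of~$[s,t]$ into cells with one known element each, starting with two cells that separate~$s$ from~$t$.
A query either shows that a cell is a singleton, or it finds a second element, in which case we divide the cell.
This takes $\cO(1)$ queries.

If $[s,t]=\{s,t\}$, take any $i\in D(s,t)$.
If $[s,t]=\{s,y,t\}$, take any $i\in D(y,t)$.
In both cases $s\to_i t$, and Lemma~\ref{lem:split-apex} applies.

Otherwise we know two distinct vertices $y,z\in[s,t]\setminus\{s,t\}$.
We also know a witness in~$F$, by Lemma~\ref{lem:edge-witness} for type~(t2) and by definition for type~(t3).
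Lemma~\ref{lem:move} gives a coordinate $i\in D(s,t)$ and a witness in~$F_0$ or~$F_1$, and Lemma~\ref{lem:split-witness} applies.
\end{proof}

\subsection{The algorithm}

We now split tasks recursively.

\begin{algo}{Algorithm H}{Traversal with two prescribed ends}
The input is a task.
\begin{enumerate}[label=\textbf{H\arabic*.},leftmargin=11mm,noitemsep]
\item{} [Initialize] Push the task onto an empty stack~$S$.
\item{} [Next task] Stop if $S$ is empty. Otherwise pop $(F,s,t)$.
\item{} [Visit] If $s=t$, visit~$s$ and go to H2.
\item{} [Split] Compute a split by Lemma~\ref{lem:split}.
Push $(F_1,v,t)$, then push $(F_0,s,u)$, and go to H2.
\end{enumerate}
\end{algo}

By induction on~$|F|$, Algorithm~H visits the elements of~$F$ along a path from~$s$ to~$t$, in $2|F|-1$ iterations of time~$\cO(\tl)$ each.
Every split prescribes a new coordinate, so the recursion has depth at most~$n$, and the stack holds at most $n+1$ tasks.
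For later use, we bound the delay for a sequence of tasks.

\begin{lemma}
\label{lem:queue}
Consider a sequence of tasks whose cells partition~$X$, such that the last vertex of each task is adjacent to the first vertex of the next.
Suppose that each task is available in time~$\cO(\tl)$ once Algorithm~\textup{H} has finished the previous ones.
Then the resulting Hamilton path can be visited within the bounds of Theorem~\ref{thm:ends}~\textup{(ii)}.
This remains true if every iteration does additional work of time~$\cO(\tl)$.
\end{lemma}

\begin{proof}
We let step~H3 append its vertex to a queue instead of visiting it.
Step~H4 increases the stack size by one, step~H3 decreases it by one, and loading a new task increases it.
The size is at least~1 before an iteration and at most $n+1$ after it.
So in any stretch of consecutive iterations, the splits outnumber the appended vertices by at most~$n$.

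We first run until the queue is \emph{full}, meaning that it holds $n+1$ vertices, or until all tasks are finished.
This takes at most $\min\{3n+2,2|X|\}$ iterations.
Then we proceed in rounds.
In each round we remove and visit the first vertex of the queue, and then we perform two iterations, stopping early if the queue is full or all tasks are finished.

Suppose that $m$ rounds have passed since the queue was last full, and that some task is unfinished.
These rounds contained $2m$ iterations, so they appended at least $m-n/2$ vertices.
The queue therefore holds at least $n/2+1$ vertices, and the next round can start.
The stack and the queue take space~$\cO(n^2)$.
\end{proof}

If $s\sim t$, then $(X,s,t)$ is a task, so Lemma~\ref{lem:queue} already proves Corollary~\ref{cor:cycle}.

\section{Arbitrary end vertices}
\label{sec:ends}

For arbitrary distinct $s,t\in X$, a single witness in~$X$ turns $(X,s,t)$ into a task.
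In this section we deal with the case that no witness is found quickly.
We assume that $s=0$, and we identify bitstrings with sets.

\subsection{Reduction to a subset of a hypercube}

\begin{lemma}
\label{lem:blocks}
In time $\cO(\min\{n,|X|\}\,\tl)$ we can find a witness in~$X$, or pairwise disjoint nonempty sets $A_1,\ldots,A_\ell\in X$ such that every element of~$X$ is a union of some of them.
\end{lemma}

\begin{proof}
We go through the coordinates $i\in[n]$.
We skip~$i$ if it lies in a set found earlier or in no element of~$X$.
Otherwise let $A\in X$ be a smallest set containing~$i$, so $\emptyset\sim A$ by Lemma~\ref{lem:apex}.
For each $i'\in A\setminus\{i\}$ we test with two queries whether some $z\in X$ contains exactly one of~$i$ and~$i'$.

If we find such a~$z$, we test $z\setminus A=\op{\emptyset,A,z}$ and then $z\cap A=\op{z,z\setminus A,\emptyset}$ for membership in~$X$.
A failed test gives a witness.
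If both tests succeed, then $z\cap A$ is a third element of~$[\emptyset,A]$, and Lemma~\ref{lem:edge-witness} gives a witness.

If there is no such~$z$, then every element of~$X$ contains~$A$ or is disjoint from it, and we add~$A$ to our list.
The earlier sets lie in~$X$ and avoid~$i$, so they are disjoint from~$A$.

This procedure makes $\cO(n)$ feasibility tests that prescribe at most two coordinates, and $\cO(\min\{n,|X|\})$ other queries.
This suffices if $|X|>n$.
To handle small sets, we begin by running Algorithm~W for at most $n+1$ visits.
If $|X|\leq n$, this lists~$X$, and each feasibility test then takes time~$\cO(|X|)$ by inspecting the list.
\end{proof}

Suppose that Lemma~\ref{lem:blocks} returns $A_1,\ldots,A_\ell$, and note that $\ell\leq\min\{n,|X|\}$.
From now on we denote the union $\bigcup_{k\in z}A_k$ by its index set $z\seq[\ell]$.
This correspondence is given by an injective linear map, and it respects cells, boxes and the operation $\op{\cdot,\cdot,\cdot}$.
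Queries are still made in the original coordinates.
We thus have $X\seq 2^{[\ell]}$, and $X$ contains $s=\emptyset$ and all singletons.
Two elements of~$X$ at distance~1 in~$2^{[\ell]}$ are adjacent.

We call $z\seq[\ell]$ \emph{missing} if $z\notin X$.
A missing set yields a witness with at most $\ell$ queries.
Indeed, add its elements to~$\emptyset$ one at a time.
The first missing set encountered has the form $z'\cup\{k\}=\op{\{k\},\emptyset,z'}$ with $z'\in X$.

For a subcube $Q\seq 2^{[\ell]}$ and $a,b\in Q$ at odd distance, we define a sequence of triples~$\rho(Q,a,b)$.
If the distance is~1, it consists of~$(Q,a,b)$.
Otherwise choose distinct $i,j$ in the symmetric difference $a\triangle b$, let $Q'$ be the half of~$Q$ that agrees with~$a$ in coordinate~$i$, and set
\[ \rho(Q,a,b):=(Q',\,a,\,a\triangle\{j\}),\ \rho(Q\setminus Q',\,a\triangle\{i,j\},\,b). \]
There are at most $\ell$ triples, each computable from the previous one in time~$\cO(n)$, and their subcubes partition~$Q$.
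We call their second and third entries the \emph{ends} of the sequence.
Consecutive ends have distance~1.
So if no end is missing, the triples are tasks of type~(t2), and together they traverse $Q\cap X$ from~$a$ to~$b$.
Here and below, a subcube in a task stands for its intersection with~$X$.

\subsection{Proof of Theorem~\ref{thm:ends}}

If $|t|$ is even, we have to start the traversal without knowing whether any set is missing.
We search ahead for a missing set, and we use the first one to change the parity.

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
The start-up phase applies Lemma~\ref{lem:blocks} and makes $\cO(\ell)$ membership tests, which are specified below.
If it finds a witness or a missing set, then we obtain the task $(X,s,t)$ of type~(t3), and we apply Lemma~\ref{lem:queue}.
So assume that it finds neither.

If $|t|$ is odd, we test the ends of $\rho(2^{[\ell]},\emptyset,t)$ and apply Lemma~\ref{lem:queue} to this sequence.

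Now let $|t|$ be even, and renumber so that $1,\ell\in t$.
We test all subsets of $[\min\{\ell,4\}]$.
If $\ell\leq 4$, then $X=2^{[\ell]}$, we are in the exceptional case of~(i), and we run Algorithm~W.
Let $\ell\geq 5$.
For $3\leq k\leq\ell$ consider the subcube $Q_k:=\{z\seq[k]\mid k\in z\}$ and its elements
\[ a_k:=\{k-1,k\},\quad b_k:=\{k\},\quad a'_k:=\{1,k-1,k\},\quad b'_k:=\{1,k\}. \]
The subcubes $2^{[2]},Q_3,\ldots,Q_\ell$ partition~$2^{[\ell]}$.
The set $t\in Q_\ell$ has odd distance from~$a'_\ell$.
We test all sets $a_k,b_k,a'_k,b'_k$ and the ends of $\rho(Q_\ell,a'_\ell,t)$, which completes the start-up tests.
For $3\leq k\leq\ell$, the sequence of tasks
\[ T_k:=(Q_k,a'_k,b'_k),\ \ldots,\ (Q_{\ell-1},a'_{\ell-1},b'_{\ell-1}),\ \rho(Q_\ell,a'_\ell,t) \]
traverses $X\cap(Q_k\cup\cdots\cup Q_\ell)$ from~$a'_k$ to~$t$.

We begin the traversal with the sequence of tasks
\begin{equation}
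\label{eq:default}
(2^{[2]},\emptyset,\{2\}),\ (Q_3,a_3,b_3),\ \ldots,\ (Q_\ell,a_\ell,b_\ell),
\end{equation}
in which consecutive ends again have distance~1.
While Algorithm~H processes~$Q_k$ for $3\leq k\leq\ell-2$, we scan~$Q_{k+2}$, testing four sets per generated vertex.
The sets are tested in the order $a'_{k+2}\triangle w$, where $w\seq[k+1]$ runs in binary counting order.
Scanning stops for good at the first missing set.
As long as it continues, the subcube~$Q_k$ being processed has already been tested completely, so it contributes $2^{k-1}$ vertices.
This is enough to test all $2^{k+1}$ sets of~$Q_{k+2}$.

If no missing set is found, then $X=2^{[\ell]}$, and we complete~\eqref{eq:default}.
The skeleton is a hypercube in which $s$ and~$t$ have even distance.
Every Hamilton path of this bipartite graph has odd length, so none joins~$s$ and~$t$.

Otherwise let $z=a'_r\triangle w\in Q_r$ be the first missing set.
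Then $r\geq 5$, $w\neq\emptyset$ and $Q_{r-1}\seq X$.
We finish the current task, which is the one for~$Q_{r-2}$, and we replace the rest of~\eqref{eq:default} as follows.

\emph{Case 1: $|w|\geq 2$.}
Take $j\in w$.
The sets $a'_r\triangle\{j\}$, $a'_r$ and $z\triangle\{j\}$ were scanned before~$z$, and
\[ \op{a'_r\triangle\{j\},\ a'_r,\ z\triangle\{j\}}=z. \]
So they form a witness in~$Q_r\cap X$.
We continue with $(Q_{r-1},a_{r-1},b_{r-1})$.
If $r<\ell$, this is followed by the task $(Q_r,a_r,b'_r)$ of type~(t3) and by~$T_{r+1}$.
If $r=\ell$, it is followed by the task $(Q_\ell,a_\ell,t)$ of type~(t3).
In both tasks of type~(t3) the two ends are distinct, as only the second one contains~1.

\emph{Case 2: $w=\{j\}$.}
Since $a_r,b'_r\in X$, we have $j\notin\{1,r-1\}$, so $z=\{1,j,r-1,r\}$.
Let $c:=\{1,j,r-1\}\in Q_{r-1}$.
As $z$ is missing, we have $[c,a'_r]=\{c,b'_{r-1},a'_r\}$, and hence $c\sim a'_r$ by Lemma~\ref{lem:apex}.
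The set~$c$ has odd distance from~$a_{r-1}$.
We continue with $\rho(Q_{r-1},a_{r-1},c)$, followed by~$T_r$.

In both cases the tasks form a Hamilton path from~$s$ to~$t$.
Each task can be written down in time~$\cO(n)$ when it is needed, and scanning adds at most four queries to an iteration.
Lemma~\ref{lem:queue} therefore gives the bounds in~(ii).
\end{proof}

\begin{remark}
\label{rem:decide}
The algorithm may learn only late that it is in the exceptional case, and this cannot be avoided.
Let $X=\{0,1\}^n$, and let $s\neq t$ have even distance.
After fewer than $2^n-2$ queries, some vertex $z\notin\{s,t\}$ has not been returned, so all answers are also valid for~$X\setminus\{z\}$.
This set has an odd number of elements, at least three, so by Theorem~\ref{thm:ends} it has a Hamilton path from~$s$ to~$t$.
Thus deciding whether the path exists takes exponentially many queries, although it can be traversed with constantly many queries per step whenever it does.
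\end{remark}

\section{Applications}
\label{sec:appl}

Our algorithms use the same queries as those of~\cite{MM24}.
In particular, by~\cite[Lemma~28]{MM24}, a query can be replaced by one optimization over~$X$ without prescription, with weights in $\{-n,-1,0,1,n\}$.
The weight amplification from that paper also extends our results to cost-optimal solutions.

\begin{corollary}
\label{cor:cost}
Let $c\in\mathbb{Z}^n$, and let $X^*$ be the set of minimizers of $c\cdot x$ on~$X$.
Theorems~\ref{thm:path} and~\ref{thm:ends} hold for~$X^*$, where $\tl$ is now the time for optimization with prescription over~$X$ with weight vectors $w+nc$, $w\in\{-1,0,1\}^n$.
\end{corollary}

\begin{proof}
We simulate a query for~$X^*$.
By treating $x_1=0$ and $x_1=1$ separately if necessary, we may assume that some coordinate is prescribed.
Then the values $w\cdot x$ of two feasible points differ by at most~$n-1$.
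So a minimizer of $(w+nc)\cdot x$ minimizes $c\cdot x$ first and $w\cdot x$ second.
If its cost equals that of the initial vertex $s\in X^*$, it answers the query.
Otherwise, or if there is no feasible point, the query is infeasible.
\end{proof}

Consequently, for all classes of objects in~\cite[Table~1]{MM24}, the logarithmic factor caused by binary search disappears from the worst-case delay of traversing the polytope.
All of them also obtain cyclic Gray codes along the skeleton.
We state three examples, using the query times derived in~\cite[Section~7]{MM24}.

\begin{corollary}
Each of the following classes can be listed from any initial object with worst-case delay~$\cO(\tau)$.
If it has at least three objects, it can also be listed cyclically with amortized delay~$\cO(\tau)$.
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item The vertices of a 0/1-polytope $\{x\in\mathbb{R}^n\mid Ax\leq b\}$ with $m$ inequalities, along edges of the polytope, where $\tau=\Omega(mn)$ is the time for finding an optimal vertex of a linear program of this size.
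\item The spanning trees of a connected graph with $m$ edges, by edge exchanges, with $\tau=m$.
\item The maximum matchings of a graph with $n$ vertices, $m$ edges and no isolated vertices, by exchanges along alternating paths or cycles, with $\tau=m\sqrt{n}\log n$.
\end{enumerate}
\end{corollary}

\section{Open questions}
\label{sec:open}

\begin{itemize}[leftmargin=3ex]
\item Can Theorems~\ref{thm:path} and~\ref{thm:ends} be combined?
That is, can a Hamilton cycle be computed with worst-case delay~$\cO(\tl)$ without a start-up phase, or in linear space?
\item How many queries per vertex are needed for a Hamilton path?
Asymptotically the lower bound is one, whereas the upper bounds are four on average~\cite{FHMMM26} and five in the worst case.
\end{itemize}

\end{document}
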